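\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\title{Weighing Matrices of Perfect Power Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w=k^M$ be large, where $k\ge 2$ is any integer and $M\ge 9$. It is shown that the classical necessary conditions for the existence of a weighing matrix $W(N,w)$ are sufficient once
$$N\ge w+k^{2/3}w^{11/12+\varepsilon}.$$
This removes the prime power hypothesis from a theorem of Kharaghani, Pender and Suda for all $m\ge20$, apart from finitely many pairs $(k,m)$: if a $W(n,k)$ exists, then so does a
$$W\left(\frac{k^{m+1}-1}{k-1}(n-1)+1,\;k^{m+1}\right),$$
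unless its order is $2$ modulo $4$ and its weight is not a sum of two squares. In that case no such matrix exists.
\end{abstract}

\section{Introduction}

Throughout, $W(N,w)$ stands for a \emph{weighing matrix} of order $N$ and weight $w$, that is, an $N\times N$ matrix $W$ with entries $0,\pm1$ and $WW^t=wI$. Put $\mu(w)=1$ if $w$ is a square, $\mu(w)=2$ if $w$ is a sum of two squares but not a square, and $\mu(w)=4$ otherwise. A $W(N,w)$ can exist only if $\mu(w)$ divides $N$, see \cite{Seb}. Such an order $N$ is called \emph{admissible} for $w$.

Kharaghani, Pender and Suda \cite{KPS} obtain from a $W(n,k)$, with $k$ a prime power, a
\begin{equation}\label{family}
W\left(\frac{k^{m+1}-1}{k-1}(n-1)+1,\;k^{m+1}\right)
\end{equation}
for every $m\ge1$. These matrices have about the same proportion of zeros as the seed $W(n,k)$, and their orders need not be divisible by four. The prime power is needed for an orthogonal array on $k$ symbols.

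For a fixed weight, all sufficiently large admissible orders occur, by results of Geramita and Wallis and of Eades; see \cite{Seb,WW,Gha}. The thresholds given there come from direct sums and grow at least quadratically in $w$. The recent asymptotic constructions of Young \cite{You} and Verma \cite{Ver} give partial and skew Hadamard matrices, so they concern multiples of four.

It is shown here, in Theorem~\ref{main}, that for the weight $w=k^M$, with $k$ arbitrary and $M\ge9$, every admissible order from $w+k^{2/3}w^{11/12+\varepsilon}$ onward occurs, provided $w$ is large. No seed is required. As a consequence, Theorem~\ref{seed} decides the existence of the matrices \eqref{family} for seeds of every weight and all $m\ge20$, with at most finitely many exceptional pairs $(k,m)$.

The chief difficulty lies in odd orders. Any two rows of a weighing matrix of odd order have an odd number of common zeros, so a matrix with few zeros needs a pattern resembling a projective plane. The new step, Theorem~\ref{block}, takes this pattern from a plane whose order is a power of $5$ and need not divide the weight. The resulting blocks are then combined by Craigen's method of weaving \cite{weave}.

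\section{Preliminaries}

The letter $x$ denotes a large parameter. The notation $a\lesssim b$ means $a\le \psi(x)b$, where $\psi(x)=x^{o(1)}$ depends on $x$ alone. Note that multiplying $w$ by a nonzero square does not change $\mu(w)$.

\subsection{Resolvability}

\begin{definition}
A matrix is \emph{$h$-resolvable} if its columns can be coloured with at most $h$ colours so that columns of the same colour have disjoint supports.
\end{definition}

\begin{example}\label{colours}
A $W(n,k)$ is $n$-resolvable. It is also $k^2$-resolvable, since each column meets at most $k(k-1)$ others. A direct sum of $h$-resolvable matrices is $h$-resolvable. The Kronecker product of an $h$-resolvable and an $h'$-resolvable matrix is $hh'$-resolvable.
\end{example}

The first proposition supplies matrices whose orders contain the least possible power of two. They may have many zeros. The constructions are standard, compare \cite{Gha}.

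\begin{prop}\label{sparse}
The following hold.
\begin{enumerate}
\item[(a)] For each $s\ge1$ there is a symmetric weighing matrix $S_s$ of weight $s^2$ and odd order at most $s^2(1+\log_2s)$. If $s$ is a prime power, its order is $s^2+s+1$.
\item[(b)] If $v=k^j\le x$, there is an $h$-resolvable $W(\beta,v)$ with $\beta/\mu(v)$ odd, $\beta\lesssim k^3v$ and $h\lesssim kv$.
\item[(c)] If $q\le x$ is a power of $5$ and $v\ge1$, there is a symmetric $W(\alpha,\sigma)$ with $\sigma\equiv v\pmod{q^2}$, $1\le\sigma\le10q^4$, $\alpha/\mu(v)$ odd and $\alpha\lesssim q^4$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For every prime power $p$ there is a circulant $W(p^2+p+1,p^2)$ \cite{WW}. Reversing the order of its columns makes it symmetric. Take the Kronecker product of these matrices over the $\omega$ maximal prime power divisors $p$ of $s$. Its order is at most $s^2\prod p/(p-1)\le s^2(\omega+1)$.

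(b) If $v$ is a square, use (a). Otherwise $j$ is odd and $\mu(v)=\mu(k)\in\{2,4\}$. Write $k$ as a sum of $\mu(k)$ squares $s_i^2$, and put $S_0=(0)$. The matrices $I\otimes\cdots\otimes S_{s_i}\otimes\cdots\otimes I$ are symmetric and commute. Substitute them in the array $\left[\begin{smallmatrix}A&B\\B&-A\end{smallmatrix}\right]$ or in the Williamson array of order four. This gives a $W(n,k)$ with $n/\mu(k)$ odd and $n\lesssim k^4$. By Example~\ref{colours}, its Kronecker product with $S_{k^{(j-1)/2}}$ is as required.

(c) Every unit modulo $q^2$ is a square or twice a square. Hence $v\equiv\lambda y^2\pmod{q^2}$ with $\lambda\in\{1,2,5,10\}$ and $1\le y\le q^2$, and $\lambda=1$ may be taken if $v$ is a square. If $\lambda=1$, use $S_y\otimes I_{\mu(v)}$. Otherwise $\lambda=s^2+1$ with $s\in\{1,2,3\}$, and one uses
$$S_y\otimes\begin{bmatrix}S_s&I\\I&-S_s\end{bmatrix}\otimes I_{\mu(v)/2}.$$
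\end{proof}

\subsection{Skew weighing matrices with few zeros}

A set of indices of a square matrix is called a \emph{null set} if the corresponding principal submatrix is zero.

The next proposition adapts known methods to an arbitrary weight. The use of Golay sequences with anticommuting matrices goes back to Craigen \cite{signed}. The greedy count of Golay lengths and the matrices $G_i$ below are taken from Young \cite[Section 3]{You}, who refers to J.~Mark for the former. The matrices $\Gamma_i$ and the expression $Y-Y^t$ are due to Verma \cite[Lemma 4.1 and Theorem 3.5]{Ver}.

\begin{prop}\label{skew}
There is a power of two $T=T(x)\ge64$, with $T\lesssim1$, which has the following property. Let $1\le g\le x$ and $e\ge1$ be integers, and let $n\ge g+eT^2$ be a multiple of $T$. Then there is a skew-symmetric $W(n,g)$ whose indices can be partitioned into null sets of size at least $e$.
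\end{prop}

\begin{proof}
\emph{Sequences.} Golay pairs exist in all lengths $2^a10^b$ \cite{Tur}. Since $\log_2 10$ is irrational, the ratio of consecutive numbers of this form tends to $1$. Greedy subtraction therefore writes every integer $0\le l\le x$ as a sum of at most $\rho=\rho(x)=o(\log x)$ of them. Take the half sum and half difference of each corresponding Golay pair. For any interval of $l$ exponents this yields $2\rho$ polynomials $\phi_i$, some possibly zero, with coefficients $0,\pm1$, whose supports partition the interval and which satisfy $\sum_i\phi_i(z)\phi_i(z^{-1})=l$. Put $r=4\rho$, $d=2^{r+1}$ and $T=16d^2$.

\emph{Anticommuting matrices.} The matrices
$$H=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad P=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad H'=PH$$
anticommute in pairs. There are $(\pm1)$-matrices $\Gamma_1,\dots,\Gamma_r$ of order $d$ with
\begin{equation}\label{car}
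\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=0,\qquad \Gamma_i\Gamma_j^t+\Gamma_j^t\Gamma_i=2d\,\delta_{ij}I\qquad\text{for all }i,j.
\end{equation}
They are built by induction on $r$, together with anticommuting symmetric Hadamard matrices $E,F$ such that every $\Gamma_i$ anticommutes with $E$ and commutes with $F$. For $r=0$ take $(E,F)=(H',H)$. In each step replace $\Gamma_i$ by $H\otimes\Gamma_i$, adjoin $I_2\otimes E+P\otimes F$, and replace $(E,F)$ by $(H'\otimes F,H'\otimes E)$.

Write $g=2Tl_0+4dl_1+g_0$ with $0\le l_1<8d$ and $0\le g_0<4d=2^c$. The matrices $G_i=I_{2^{c-1-i}}\otimes P\otimes H^{\otimes i}$, $0\le i<c$, are skew-symmetric weighing matrices of weights $2^i$ with disjoint supports. They anticommute with each other and with $H^{\otimes c}$. Let $G$ be the sum of those selected by the binary digits of $g_0$. Then $B=P\otimes G$ is symmetric, satisfies $B^2=g_0I$, and commutes with $A=H^{\otimes(c+1)}$.

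\emph{The matrix.} Put $\nu=n/T$, so that $\nu\ge2l_0+eT\ge2(2e+l_0+l_1)$. Let $\zeta$ be the cyclic shift of order $\nu$. Choose two families of polynomials as above, on adjacent intervals of lengths $l_0$ and $l_1$ which together form $[2e,2e+l_0+l_1)$. Put $A_i=A$ for the first family and $A_i=I_{8d}$ for the second, and define
$$Y=\sum_{i=1}^r\phi_i(\zeta)\otimes\Gamma_i\otimes A_i,\qquad C=(Y-Y^t)\otimes H+I_{\nu d}\otimes B\otimes P.$$
The exponents used and their negatives are distinct and nonzero modulo $\nu$. Thus $C$ is a skew-symmetric $(0,\pm1)$-matrix of order $n$. By \eqref{car}, $Y^2=0$ and $YY^t+Y^tY=2d(8dl_0+l_1)I$. The two summands of $C$ anticommute, so
$$CC^t=\bigl(4d(8dl_0+l_1)+g_0\bigr)I=gI.$$
Finally, index $C$ by $\mathbb Z_\nu\times\{1,\dots,T\}$ and cut $\mathbb Z_\nu$ into intervals with lengths in $[e,2e)$. The product of such an interval with a single point is a null set.
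\end{proof}

From now on $T$ is this number. A skew-symmetric $W(n,g)$ will be written as $\left[\begin{smallmatrix}0&b^t\\-b&K\end{smallmatrix}\right]$, so that
\begin{equation}\label{core}
K^t=-K,\qquad b^tb=g,\qquad Kb=0,\qquad KK^t+bb^t=gI.
\end{equation}

\section{Resolvable weighing matrices}

A weighing matrix of weight $u$ needs at least $u$ colours. The following theorem comes close to this bound, while keeping the power of two in the order as small as possible.

\begin{theorem}\label{block}
Let $q\ge25$ be a power of $5$. Let $u=\tau v\le x$, where $\tau\ge q$ is a square and $v\ge q^5$ is an integer. Suppose that $Z$ is an $h$-resolvable $W(\beta,v)$ with $\beta/\mu(v)$ odd. Then there is an $h'$-resolvable $W(a,u)$ such that
$$a/\mu(u)\text{ is odd},\qquad a\lesssim\tau q^4u+\tau\beta,\qquad h'-u\lesssim u/q+h.$$
\end{theorem}

\begin{proof}
The numbers $v$ and $\tau q^4$ are both at most $u/q$. This is used repeatedly.

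\emph{Step 1: the ingredients.} Let $S$ be the symmetric $W(\alpha,\sigma)$ of Proposition~\ref{sparse}(c). Then $v=\sigma+q^2g$ for a positive integer $g$. Let $L=S_{\sqrt\tau}$, which has odd order $\ell\lesssim\tau$, and put
$$\Lambda=L\otimes I_\alpha,\qquad R'=I_\ell\otimes S,\qquad R=\Lambda R'=L\otimes S.$$
These matrices are symmetric, with squares $\tau I$, $\sigma I$ and $\tau\sigma I$.

Put $f=q^2+1$. Let $V$ be Paley's symmetric conference matrix $W(f,q^2)$, and let $U=S_q$, a symmetric $W(f+q,q^2)$. Write $U=[\,U_1\ \ U_0\,]$, where $U_0$ has $q$ columns. Add zero columns to form $\hat U=[\,0\ \ U_0\,]$ and $\hat V=[\,V\ \ 0\,]$, each with $f+q$ columns. Then
\begin{equation}\label{fibre}
\begin{gathered}
U_1U_1^t+\hat U\hat U^t=\hat U^t\hat U+\hat V^t\hat V=q^2I_{f+q},\\
U_1^tU_1=\hat V\hat V^t=q^2I_f,\qquad U_1^t\hat U=0,\qquad \hat U\hat V^t=0.
\end{gathered}
\end{equation}

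Apply Proposition~\ref{skew} twice, each time with the least permitted order. First use the weight $\tau g$ and $e=1+\lceil\ell\alpha/f\rceil\lesssim\tau q^2$. Then use the weight $g$ and $e=1+\lceil\alpha/q\rceil\lesssim q^3$. Call the orders $n_1,n_2$, and write the matrices in terms of $b_1,K_1$ and $b_2,K_2$ as in \eqref{core}. Since $q^2g\le v$ and $q^3\le v/q^2$,
\begin{equation}\label{sizes}
n_1f-u\lesssim u/q,\qquad n_2\lesssim v/q^2.
\end{equation}
The indices of $K_1$ are partitioned into null sets of size at least $\ell\alpha/f$, and those of $K_2$ into null sets of size at least $\alpha/q$.

\emph{Step 2: a matrix with two row weights.} Consider the square matrix
$$
X=\begin{bmatrix}
R\otimes I& I\otimes b_1^t\otimes U_1&0&\Lambda\otimes b_2^t\otimes\hat U\\
-I\otimes b_1\otimes U_1^t& D_1&0&0\\
0&0&R'\otimes I&I\otimes b_2^t\otimes\hat V\\
-I\otimes b_2\otimes\hat U^t&0&-I\otimes b_2\otimes\hat V^t&D_2
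\end{bmatrix},
$$
where
$$D_1=R\otimes I\otimes I+I\otimes K_1\otimes V,\qquad D_2=R'\otimes I\otimes I+I\otimes K_2\otimes U.$$
Its diagonal blocks have orders $\ell\alpha(f+q)$, $\ell\alpha(n_1-1)f$, $\ell\alpha f$ and $\ell\alpha(n_2-1)(f+q)$. Its entries are $0,\pm1$, because $K_1$ and $K_2$ have zero diagonal.

In each $D_i$ the first summand is symmetric, the second is skew-symmetric, and the two commute. Hence, by \eqref{core},
$$D_1D_1^t=uI-q^2\,I\otimes b_1b_1^t\otimes I,\qquad D_2D_2^t=vI-q^2\,I\otimes b_2b_2^t\otimes I.$$
Together with \eqref{fibre}, this shows that the $(2,2)$ and $(4,4)$ blocks of $XX^t$ are $uI$ and $vI$. The $(1,1)$ block is $\tau\sigma I+\tau g\,I\otimes(U_1U_1^t+\hat U\hat U^t)=uI$, and the $(3,3)$ block is $(\sigma+q^2g)I=vI$. As $K_ib_i=0$, the $(1,2)$ and $(1,4)$ blocks are
$$(-R+R)\otimes b_1^t\otimes U_1=0,\qquad(-R+\Lambda R')\otimes b_2^t\otimes\hat U=0,$$
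and the $(3,4)$ block vanishes in the same way. The $(1,3)$ and $(2,4)$ blocks vanish by the last two identities in \eqref{fibre}, and the $(2,3)$ block is trivially zero. Therefore
$$XX^t=\operatorname{diag}(uI,uI,vI,vI).$$

Call the rows of weight $u$ \emph{long} and those of weight $v$ \emph{short}. There are $\ell\alpha(n_1f+q)\lesssim\tau q^4u$ long rows, and this number is an odd multiple of $\mu(v)=\mu(u)$. The number of short rows is a multiple of $\mu(v)$ and is $\lesssim\tau q^4v$.

\emph{Step 3: colouring $X$.} The cells of an $s\times s'$ array can be coloured with $\max(s,s')$ colours so that no colour is repeated in a row or column. This is applied to each block column of $X$, with separate colours for different block columns. Write $\xi=(\xi_1,\xi_2)$ for an index of $L\otimes S$. The first and third blocks are indexed by pairs $(\xi,y)$, and the other two by triples $(\xi,j,y)$.

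A column $(\xi,y)$ of the first or third block is supported on rows $(\,\cdot\,,y)$ of the diagonal block, and on rows with first coordinate $\xi$ elsewhere. So two columns of the same block are disjoint if they differ in both coordinates. Each of these blocks needs at most $\max(\ell\alpha,f+q)\lesssim u/q$ colours.

A column $(\xi,j,y)$ of the second block is supported on
\begin{itemize}
\item rows $(\xi,\,\cdot\,)$ of the first block;
\item rows $(\,\cdot\,,j,y)$ of the second block;
\item rows $(\xi,i,\,\cdot\,)$ of the second block with $(K_1)_{ij}\ne0$.
\end{itemize}
Thus the columns $(\xi,j,y)$ and $(\xi',j',y')$ are disjoint whenever $\xi\ne\xi'$, $(j,y)\ne(j',y')$, and $j,j'$ lie in the same null set $\Omega$ of the partition. Since $|\Omega|f\ge\ell\alpha$, the columns with $j\in\Omega$ need at most $|\Omega|f$ colours. The whole second block needs at most $n_1f$.

In the fourth block, fix $\xi_1$ and argue in the same way, with $\xi_2$ in place of $\xi$ and with the null sets of $K_2$. Treat the columns with $y\le f$ and those with $y>f$ separately. Since $|\Omega|f\ge|\Omega|q\ge\alpha$, they need at most $n_2f$ and $n_2q$ colours, respectively. A column with $y\le f$ vanishes on the first block row, so it is supported on rows with its own value of $\xi_1$. The same $n_2f$ colours therefore serve for all $\xi_1$. By \eqref{sizes}, the fourth block needs at most $n_2f+\ell n_2q\lesssim u/q$ colours.

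\emph{Step 4: lengthening the short rows.} Let $n_3$ be the least multiple of $T$ which is at least $v+T^2$. Take the direct sum of $X$ with fewer than $T$ copies of $Z$, so that the number of short rows becomes a multiple of $T$. This is possible because $\beta/\mu(v)$ is odd. Add as a further summand a $W(n_4,v)$ from Proposition~\ref{skew}, where $n_3\le n_4<2n_3$, so that the number $z$ of short rows becomes a multiple of $n_3$. Then $z\lesssim\tau q^4v+\beta$. Let $X_1$ and $X_2$ consist of the long and the short rows of this direct sum.

By Proposition~\ref{skew} there is a $W(z,v)$, say $D$, which is a direct sum of blocks of order $n_3$. There is also a $W(n_5,\tau)$ with $T\mid n_5$ and $n_5\le\tau+2T^2$. Write the latter as $[\,\gamma\ \ G\,]$, where $\gamma$ is its first column. The matrix
$$A=\begin{bmatrix}X_1&0\\ \gamma\otimes X_2&G\otimes D\end{bmatrix}$$
is square and has entries $0,\pm1$. Since $X_1X_2^t=0$ and $\gamma\gamma^t+GG^t=\tau I$, it satisfies $AA^t=uI$. Its order $a$ is the number of long rows plus $n_5z$. Hence $a/\mu(u)$ is odd and $a\lesssim\tau q^4u+\tau\beta$.

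The columns of $G\otimes D$ need at most $n_5n_3\le(\tau+2T^2)(v+2T^2)$ colours. They vanish on the rows of $X_1$, whereas the columns from the second block of $X$ vanish on all other rows. These two families can therefore share $\max(n_1f,n_5n_3)$ colours, a number whose excess over $u$ is $\lesssim u/q$. Disjoint columns of the direct sum remain disjoint in $A$. So by Step 3, the number of further colours needed for all remaining columns is $\lesssim u/q+h+n_4\lesssim u/q+h$.
\end{proof}

\section{Weighing matrices}

The main result is the following.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $w_0(\varepsilon)$ with the following property. Let $w=k^M\ge w_0(\varepsilon)$, where $k\ge2$ and $M\ge9$ are integers, and let
$$N\ge w+k^{2/3}w^{11/12+\varepsilon}.$$
Then a $W(N,w)$ exists if and only if $\mu(w)$ divides $N$.
\end{theorem}

Its proof uses a form of weaving \cite{weave} in which one block on each side is only assumed to be resolvable.

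\begin{prop}\label{weaving}
Let $w=u_1u_2\le x$ and $0<\delta\le1/16$, with $\delta u_1,\delta u_2\ge2T^2$. Suppose that for $i=1,2$ there is a $(1+\delta)u_i$-resolvable $W(a_i,u_i)$ with $a_i\le\delta w$, where $a_i=0$ is allowed. Then there is a $W(N,w)$ for every $N\ge(1+11\delta)w$ with $N\equiv a_1\equiv a_2\pmod T$.
\end{prop}

\begin{proof}
Call the given matrices $A_0$ and $B_0$, and put
$$E=N-a_1-a_2\ge(1+9\delta)w\ge(1+4\delta)^2w.$$
Let $n\le(1+\delta)u_1$ be the least multiple of $T$ which is at least $u_1+T^2$. Put $c=\lfloor(N-a_1)/n\rfloor$, so that $c\ge u_2\ge1/\delta$. Spreading the remainder evenly writes $N-a_1$ as a sum of $c$ multiples of $T$, each lying between $n$ and $n+n/c+T\le(1+4\delta)u_1$. Proposition~\ref{skew} gives weighing matrices $A_1,\dots,A_c$ of weight $u_1$ with these orders. In particular $c\ge E/((1+4\delta)u_1)>(1+\delta)u_2$, so $c$ exceeds the number of colours of $B_0$. Construct $B_1,\dots,B_{c'}$ of weight $u_2$ in the same way. Then $A=\bigoplus_{i\ge0}A_i$ and $B=\bigoplus_{j\ge0}B_j$ both have order $N$.

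The columns of $A$ are now matched with those of $B$. Match the columns of $B_0$ of colour $i$ with columns of $A_i$. There is room, since a colour class of $B_0$ has at most $a_2/u_2\le\delta u_1$ members. Likewise match the columns of $A_0$ of colour $j$ with columns of $B_j$. For $i,j\ge1$, let $d_i$ and $d_j'$ count the unmatched columns of $A_i$ and $B_j$. Both sequences sum to $E$, and $d_id'_j\le(1+4\delta)^2w\le E$.

For sets of indices $\mathcal I,\mathcal J$, put $s=\sum_{i\in\mathcal I}d_i$ and $s'=\sum_{j\in\mathcal J}d'_j$. As $(E-s)(E-s')\ge0$,
$$s+s'-E\le ss'/E\le|\mathcal I||\mathcal J|.$$
By the max-flow min-cut theorem, these inequalities give a simple bipartite graph with degrees $d_i$ and $d'_j$. For each edge $ij$, match one remaining column of $A_i$ with one of $B_j$.

Order the columns so that matched columns occupy the same position. For $i,j\ge1$, the blocks $A_i$ and $B_j$ share at most one position, and $A_0$ and $B_0$ share none. The positions shared by $A_0$ and $B_j$ form a colour class of $A_0$, so a row of $A_0$ is nonzero in at most one of them. The same holds for $B_0$ and $A_i$. Thus each row of $A$ meets each row of $B$ at most once, and $AB^t$ is a $W(N,w)$.
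\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only sufficiency needs proof, and it may be assumed that $\varepsilon<1/100$. Take $x=w$ and $\theta=(M-8)/12$. Let $q$ be the largest power of $5$ not exceeding $k^\theta$, so that $q>k^\theta/5\ge w^{1/108}/5$. Let $\tau=k^r$, where $r$ is the least even integer with $r\ge\theta+1$. Since $6\theta+3=M/2-1$,
$$\tau\ge kq,\qquad \tau q^5\le k^{M/2-1},\qquad k^3q\le k^{M/2-1}.$$
Choose an even $j$ with $|j-M/2|\le1$, and put $u_1=k^j$ and $u_2=k^{M-j}$. Both are at least $k^{M/2-1}$. Moreover $\mu(u_1)=1$ and $\mu(u_2)=\mu(w)$.

For $i=1,2$, the number $v=u_i/\tau$ is a power of $k$ with $v\ge q^5$ and $kv\le u_i/q$. Apply Theorem~\ref{block}, with $Z$ from Proposition~\ref{sparse}(b). This gives an $h_i$-resolvable $W(a_i,u_i)$ with $a_i/\mu(u_i)$ odd and
$$h_i-u_i\lesssim u_i/q,\qquad a_i\lesssim(\tau q^4+k^3)u_i\le2w/q.$$
As $\mu(u_i)$ divides $N$ and $T$ is a power of two, a direct sum of fewer than $T$ copies of this matrix has order congruent to $N$ modulo $T$. For large $w$ these two direct sums satisfy the hypotheses of Proposition~\ref{weaving} with $\delta=w^{\varepsilon/2}/q$. Finally,
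$$11\delta w\le55\,w^{1+\varepsilon/2}k^{-\theta}=55\,k^{2/3}w^{11/12+\varepsilon/2}\le N-w,$$
so a $W(N,w)$ exists.
\end{proof}

In two cases simpler blocks are available, and they give a smaller exponent.

\begin{theorem}\label{better}
Let $\varepsilon>0$, and let $w=k^M$ be sufficiently large, with $M\ge4$ even. If $N$ is even or $k$ is a prime power, then a $W(N,w)$ exists whenever $N\ge w+k^{1/2}w^{3/4+\varepsilon}$.
\end{theorem}

\begin{proof}
Assume that $\varepsilon<1/100$, and choose $x,u_1,u_2$ as in the last proof. Now $u_i=s_i^2$ with $s_i\ge k^{M/4-1/2}\ge w^{1/8}$. If $k$ is a prime power, take the block $S_{s_i}$, of odd order $a_i=s_i^2+s_i+1$.

Otherwise use the classical product for conference matrices of Belevitch and Turyn, see \cite{Tur2}. Take a skew-symmetric $W(n,s_i)$ with $T\mid n$ and $n\le s_i+2T^2$, and put
$$Q=K\otimes K+I\otimes bb^t-bb^t\otimes I.$$
The summands overlap only on the diagonal, so $Q$ has entries $0,\pm1$. By \eqref{core}, $Q(b\otimes b)=0$ and $QQ^t=u_iI-bb^t\otimes bb^t$. Bordering $Q$ by $b\otimes b$ and its transpose, with a zero in the corner, gives a $W(a_i,u_i)$ with $a_i=(n-1)^2+1\equiv2\pmod4$.

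In both cases $a_i-u_i\lesssim u_i/s_i$, and a direct sum of fewer than $T$ copies has order congruent to $N$ modulo $T$. Proposition~\ref{weaving} applies with $\delta=k^{1/2}w^{-1/4+\varepsilon/2}$.
\end{proof}

\begin{remark}
Let $N>1$ be odd, and put $z=N-w$. Any two rows of a $W(N,w)$ have a common zero, so $z(z-1)\ge N-1$. This is the known bound $N\ge w+\sqrt w+1$, and equality forces the zeros to form a projective plane \cite{Seb}. The exponent $11/12$ therefore cannot be replaced by any number below $1/2$. The best exponent is not determined here.
\end{remark}

\section{An application to seeds of arbitrary weight}

\begin{theorem}\label{seed}
Suppose that there is a $W(n,k)$, where $k\ge2$, and put
$$N=\frac{k^{m+1}-1}{k-1}(n-1)+1.$$
Call the pair $(k,m)$ \emph{obstructed} if $k$ is not a sum of two squares and either
$$k\equiv2\ (\mathrm{mod}\ 4)\text{ and $m$ is even},\qquad\text{or}\qquad k\equiv1\text{ and }m\equiv2\ (\mathrm{mod}\ 4).$$
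\begin{enumerate}
\item If $(k,m)$ is obstructed, where $m\ge1$, then there is no $W(N,k^{m+1})$.
\item Outside a finite set of pairs $(k,m)$, which does not depend on $n$, there is a $W(N,k^{m+1})$ whenever $m\ge20$ and $(k,m)$ is not obstructed, and also whenever $m\ge7$ is odd and $N$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M=m+1$ and $w=k^M$. If $m$ is odd, then $\mu(w)=1$. If $m$ is even, then $\mu(w)=\mu(k)$ divides $n$, and so
$$N\equiv-k(k+1)(1+k^2+\cdots+k^{m-2})\pmod{\mu(w)}.$$
The right side is always even. It is $2$ modulo $4$ exactly when $k\equiv2\pmod4$, or when $k\equiv1\pmod4$ and $m/2$ is odd. Thus $N$ is admissible if and only if $(k,m)$ is not obstructed. This proves part 1.

If $n=k$, then $N=w$, and a Kronecker power of the seed is the required matrix. Otherwise
$$N-w=(n-k)\frac{k^M-1}{k-1}\ge k^{M-1}.$$
For $M\ge21$ this is at least $k^{2/3}w^{11/12+1/252}$, and for $M\ge8$ it is at least $k^{1/2}w^{3/4+1/16}$. Theorems~\ref{main} and~\ref{better} therefore apply as soon as $k^{m+1}$ exceeds an absolute constant.
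\end{proof}

In particular, there is an absolute constant $m_0$ such that, for every seed and every $m\ge m_0$, the matrix \eqref{family} exists if and only if $(k,m)$ is not obstructed. The weights $k$ occurring in obstructed pairs are precisely the orders of projective planes excluded by the Bruck--Ryser theorem.

\begin{example}
The conference matrix $W(16,15)$ gives a
$$W\left(\frac{15^{m+2}-1}{14},\;15^{m+1}\right)$$
for all large $m$. These are the classical parameters for a base which is not a prime power, although the matrices are not claimed to be balanced. For the seed $W(8,6)$, the matrix \eqref{family} exists for all large odd $m$ and for no even $m\ge2$.
\end{example}

\begin{remark}
Theorem~\ref{seed} leaves the unobstructed cases with $m\le19$ open in general. For $m=1$ and $n=k+1$, the matrix \eqref{family} is a $W(k^2+k+1,k^2)$, whose zeros form a projective plane of order $k$. Removing the prime power hypothesis at $m=1$ would therefore produce, among others, a projective plane of order $15$.
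\end{remark}

\begin{thebibliography}{99}

\bibitem{Seb} J. Seberry, \emph{Orthogonal designs: Hadamard matrices, quadratic forms and algebras}, Springer, Cham, 2017.

\bibitem{KPS} H. Kharaghani, T. Pender and S. Suda, \emph{Balanced weighing matrices}, arXiv:2108.12593.

\bibitem{WW} J. Seberry Wallis and A. L. Whiteman, \emph{Some results on weighing matrices}, Bull. Austral. Math. Soc. \textbf{12} (1975), 433--447.

\bibitem{Gha} E. Ghaderpour, \emph{Some non-existence and asymptotic existence results for weighing matrices}, arXiv:1602.07794.

\bibitem{You} C. Young, \emph{An asymptotic form of the Hadamard conjecture}, arXiv:2612.12372.

\bibitem{Ver} H. Verma, \emph{Skew and symmetric Hadamard matrices with a prescribed odd part}, arXiv:2612.27940.

\bibitem{weave} R. Craigen, \emph{Constructing weighing matrices by the method of weaving}, J. Combin. Des. \textbf{3} (1995), 1--13.

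\bibitem{signed} R. Craigen, \emph{Signed groups, sequences, and the asymptotic existence of Hadamard matrices}, J. Combin. Theory Ser. A \textbf{71} (1995), 241--254.

\bibitem{Tur} R. J. Turyn, \emph{Hadamard matrices, Baumert--Hall units, four-symbol sequences, pulse compression, and surface wave encodings}, J. Combin. Theory Ser. A \textbf{16} (1974), 313--333.

\bibitem{Tur2} R. J. Turyn, \emph{On $C$-matrices of arbitrary powers}, Canad. J. Math. \textbf{23} (1971), 531--535.

\end{thebibliography}

\end{document}
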